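\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}

\title[Higher mobility closed-loop linkages]{A short proof of the classification of higher mobility closed-loop linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paradoxical linkage, mobility, bond theory, valuation, Bennett condition}

\begin{document}

\begin{abstract}
Duarte Guerreiro, Li and Schicho determined the closed loops of $n\geq 6$ revolute, prismatic or helical joints whose mobility is at least $n-4$, and found a necessary condition for a revolute loop to have mobility $n-5$. We give a short proof of these theorems, which needs neither the classification of linkages with four or five joints nor an induction on $n$. We regard a bond as a valuation, so that it can be prescribed on algebraically independent joints. Changing one sign in the prescription then produces the Bennett conditions.
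\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed-loop linkage is a ring of rigid links, each joined to the next by a joint with one degree of freedom. The joint may be revolute ($R$), prismatic ($P$) or helical ($H$). If there are $n$ joints we speak of an $n$-linkage, and of an $nR$-linkage if all of them are revolute. Counting parameters predicts $n-6$ degrees of freedom, and a linkage that has more is called paradoxical.

Delassus \cite{Del} listed the mobile $4$-linkages and Karger \cite{Kar} the mobile $5R$-linkages. Heged\"us, Schicho and Schr\"ocker \cite{HSS} introduced bonds and used them to reprove Karger's result. Ahmadinezhad, Li and Schicho \cite{ALS} treated $5$-linkages with $P$- and $H$-joints; see \cite{LLLY} for recent refinements. For the open problem of $6R$-linkages of mobility one we refer to \cite{LSS}. Linkages of higher mobility are the subject of the following three theorems of Duarte Guerreiro, Li and Schicho \cite{DLS}. In all three, the linkage is non-degenerate, has no frozen joint, and has at least one $R$- or $H$-joint.

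\begin{Thm}[Main Theorem I, see Section \ref{sec:end}]\label{thm:I}
Every $6$-linkage of mobility $2$ has one of the following properties.
\begin{enumerate}
\item It is a $6R$-linkage, its offsets vanish, and its Bennett ratios are equal for a suitable orientation of the axes.
\item It has exactly two $P$-joints. They are parallel, and they separate two pairs of neighbouring $R$- or $H$-joints with parallel axes.
\item The axes of all its $R$- and $H$-joints are parallel.
\end{enumerate}
\end{Thm}

\begin{Thm}[Main Theorem II, see Section \ref{sec:end}]\label{thm:II}
No $n$-linkage has mobility greater than $n-3$.
\begin{enumerate}
\item If $n\geq7$ and the mobility is $n-4$, then the axes of all $R$- and $H$-joints are parallel. Conversely, if these axes are parallel, then the mobility is at least $n-4$.
\item If $n\geq5$ and the mobility is $n-3$, then these axes are all parallel or all pass through one point.
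\end{enumerate}
\end{Thm}

\begin{Thm}[Main Theorem III, see Section \ref{sec:five}]\label{thm:III}
If $n\geq7$, an $nR$-linkage of mobility $n-5$ has two parallel neighbouring axes or three consecutive axes forming a Bennett triple.
\end{Thm}

Our wording corrects that of \cite{DLS} in two small ways. The converse in Theorem~\ref{thm:II}(1) has to say ``at least'', because planar linkages have mobility $n-3$. Also, a few trivial linkages that \cite{DLS} does not exclude are counterexamples and have to be set aside; see Remark~\ref{rem:deg}.

The proof in \cite{DLS} freezes joints one at a time until it reaches the classifications of Delassus, Karger and \cite{ALS}. It lifts these back using the geometry of the absolute cone and a separate case analysis for each combination of joint types. A further analysis of the bonds of $7R$-linkages gives the third theorem. We use none of these results. Apart from textbook facts, our only input is a theorem of Ax, which is needed only for $H$-joints and on which \cite{DLS} also depends, through \cite{ALS}.

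Our main tool is the freedom to choose bonds. In an $nR$-linkage of mobility $n-r$ we find two algebraically independent joints, $r$ steps apart, and send each of them to infinity in either of the two possible ways. Lemma~\ref{lem:gap} shows that two stretches of the loop must then degenerate, and there is hardly room for them. This single argument (Proposition~\ref{prop:main}) treats mobilities $n-3$, $n-4$ and $n-5$ for all $n$ at once.

Several ingredients come from earlier work. Bonds and their connection with Bennett triples are due to \cite{HSS}, and Lemma~\ref{lem:gap} is a valuation-theoretic relative of the $abc$-lemmas in \cite{DLS}. Keeping joints generic is the counterpart of the freezing in \cite{DLS}. Applying Ax's theorem to $H$-joints, and sending a $P$-joint to infinity, are ideas of \cite{ALS}. Valuations have been used for other flexible structures in \cite{CSW,GLS}. The function $\lambda$ below is also applied to link matrices in \cite[Appendix~A.3]{IK}.

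\section{Preliminaries}

Let $\D=\C[\eps]/(\eps^2)$. The complex unit dual quaternions form the group $SL_2(\D)$, a double cover of the complexification of $SE(3)$; see \cite{Sel} for the kinematic background. The screw motions about two fixed, perpendicularly intersecting lines are
\[
Z(x)=\begin{pmatrix}e^{\ii x/2}&0\\0&e^{-\ii x/2}\end{pmatrix},\qquad
M(x)=\begin{pmatrix}\cos\frac x2&\ii\sin\frac x2\\ \ii\sin\frac x2&\cos\frac x2\end{pmatrix},
\]
where $x=\text{angle}+\eps\cdot\text{distance}$. For a unit of $\D$ put $\lambda(a+\eps b)=b/a$, so that $\lambda$ turns products into sums. If $\sin\alpha\neq0$, then all entries of $M=M(\alpha+\eps d)$ are units and
\begin{equation}\label{eq:lambda}
\lambda(M_{12})-\lambda(M_{11})=d/\sin\alpha .
\end{equation}

Let $F$ be a finitely generated field over $\C$. All valuations $v\colon F^*\to\Q$ will be trivial on $\C$. An element $y$ is \textbf{bounded} if $y=0$ or $v(y)\geq0$; it then has a residue in the residue field of $v$. We use these words coefficientwise for $F[\eps]/(\eps^2)$.

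\begin{Lem}\label{lem:val}
Given a transcendence basis $y_1,\dots,y_m$ of $F$ and integer weights $w_1,\dots,w_m$, there is a valuation with $v(y_i)=w_i$ for which the $y_i$ of weight zero have algebraically independent residues.
\end{Lem}
\begin{proof}
Give each polynomial in the $y_i$ the least weight of its monomials. This defines a valuation of $\C(y_1,\dots,y_m)$, and valuations extend to finite extensions.
\end{proof}

\begin{Thm}[{Ax \cite[Corollary 2]{Ax}}]\label{thm:ax}
Let $f_1,\dots,f_q$ be holomorphic functions on a ball in $\C^m$ that are $\Q$-linearly independent modulo constants, and let $\rho$ be the rank of their Jacobian. Then $\C(f_1,\dots,f_q,e^{f_1},\dots,e^{f_q})$ has transcendence degree at least $q+\rho$ over $\C$.
\end{Thm}

\section{Linkages}

The joints of an $n$-linkage $L$ are numbered modulo $n$, and link $j$ connects joints $j$ and $j+1$. We call $R$- and $H$-joints \textbf{rotational}. A rotational joint turns by an angle $\theta_j$ about an axis with unit direction $u_j$, and an $H$-joint also slides by $g_j\theta_j$, where $g_j\neq 0$. A $P$-joint slides by $s_j$ in a unit direction $p_j$. The geometry of each link is real.

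\begin{Def}
The \textbf{closure equation} says that the motions around the loop compose to the identity. The \textbf{mobility} is the dimension of the analytic set of its complex solutions. As in \cite{DLS}, we fix an irreducible component $X$ of this dimension and assume that no joint is frozen, that is, no $\theta_j$ or $s_j$ is constant on $X$.
\end{Def}

\begin{Def}
A cylinder group consists of the rotations about a line and the translations along it. We call $L$ \textbf{degenerate} if one cylinder group contains the motions of three consecutive joints, or of two neighbouring joints other than an $R$-joint and a $P$-joint.
\end{Def}

From now on $L$ is non-degenerate and has a rotational joint.

\begin{Rem}\label{rem:deg}
The condition on two joints is the one in \cite{ALS}. The condition on three joints only adds coaxial chains $PRP$ and $RPR$, and it cannot be omitted. Replace an $R$-joint of a spherical $(n-2)$-linkage by $PRP$, or a $P$-joint of a planar one by $RPR$. The result has one idle degree of freedom and mobility $n-4$, but its axes are not parallel. A rotational joint is needed too, since $n$ coplanar $P$-joints have mobility $n-2$.
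\end{Rem}

\subsection*{Denavit--Hartenberg parameters}
Let $L$ be an $nR$-linkage. Let $\alpha_j$ and $d_j$ be the signed angle and distance between axes $j$ and $j+1$, and let $o_j$ be the offset along axis $j$. The closure equation is
\begin{equation}\label{eq:loop}
Z_1M_1Z_2M_2\cdots Z_nM_n=\pm1,\qquad Z_j=Z(\theta_j+\eps o_j),\quad M_j=M(\alpha_j+\eps d_j).
\end{equation}
Link $j$ is \textbf{parallel} if $\sin\alpha_j=0$. Otherwise its \textbf{Bennett ratio} is $b_j=d_j/\sin\alpha_j$. Reversing axis $j$ changes the signs of $b_{j-1}$ and $b_j$. There is a \textbf{Bennett triple at $j$} if $o_j=0$ and $b_{j-1}=\pm b_j$. If in addition $b_j=0$, then axes $j-1,j,j+1$ pass through a point.

For an arbitrary linkage, forgetting all translations gives the \textbf{spherical projection}. It consists of the rotational joints and satisfies \eqref{eq:loop} with $\eps=0$. For three consecutive joints in it we have
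\begin{equation}\label{eq:det}
\det(u_{j-1},u_j,u_{j+1})=\pm\sin\alpha_{j-1}\sin\alpha_j\sin\theta_j .
\end{equation}
Hence their directions are linearly independent unless one of the two links is parallel.

\subsection*{The algebraic model}
Put $z_j=e^{\ii\theta_j/2}$, and work on a small ball of smooth points of $X$. Among the angles of the $H$-joints choose a maximal family $\varphi_1,\dots,\varphi_q$ that is $\Q$-linearly independent modulo constants. Each $H$-joint $k$ then has $\theta_k=\theta_k^0+\sum_aw_{ka}\varphi_a$ with $\theta_k^0\in\C$ and $w_{ka}\in\Q$. We use this expression for the sliding of the joint, and $z_k$ for its turning. The closure equation becomes algebraic in the $n+q$ \textbf{variables} $z_j,s_j,\varphi_a$. Let $Y$ be the Zariski closure of our ball in the space of these variables. It is irreducible. Let $F$ be its function field and $r$ its codimension.

\begin{Lem}\label{lem:model}
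The mobility of $L$ is at most $n-r$.
\end{Lem}
\begin{proof}
Let $\rho$ be the rank of the $d\varphi_a$ on $X$. By Theorem~\ref{thm:ax}, the $\varphi_a$ and $e^{\ii\varphi_a/2}$ generate a subfield of $F$ of transcendence degree at least $q+\rho$. There are $\dim X-\rho$ further variables whose differentials are independent modulo the $d\varphi_a$, and they are algebraically independent over this subfield. So $n+q-r\geq q+\dim X$.
\end{proof}

Each variable has a \textbf{twist} in the Lie algebra of $SE(3)$. The twist of $z_j$ is the infinitesimal rotation $R_j$ about axis $j$. The twists of $s_j$ and $\varphi_a$ are the translations $p_j$ and $f_a=\sum_kg_kw_{ka}u_k$. Let $W$ be the span of all twists at a general point of $Y$.

\begin{Lem}\label{lem:twist}
\begin{enumerate}
\item $\dim W\leq r$.
\item Variables whose twists are linearly independent are algebraic over the field generated by the other variables.
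\item Any $r+1$ variables can be \textbf{moved}: through each point of $Y$ there is a curve in $Y$ on which all other variables are constant.
\end{enumerate}
\end{Lem}
\begin{proof}
Differentiating the closure equation gives $\sum R_j\,d\theta_j+\sum p_j\,ds_j+\sum f_a\,d\varphi_a=0$ on $Y$, where $d\theta_j$ stands for $2\,dz_j/(\ii z_j)$. This proves (1) and (2). Part (3) holds because each equation lowers the dimension by at most one.
\end{proof}

The arguments below use only that $Y$ is an irreducible variety of solutions of the closure equation on which no variable is constant. For the sake of Theorem~\ref{thm:H}, we allow the offsets of $R$-joints to be complex, provided that \emph{an offset with real part zero is zero}.

\section{Bond Theory}

In this section $L$ is an $nR$-linkage. The definitions and the two lemmas apply equally to the spherical projection of any linkage, on setting $\eps=0$.

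\begin{Def}
A \textbf{bond} is a valuation $v$ of $F$ with $v(z_j)\neq0$ for some $j$. Such a joint $j$ is \textbf{attached}, with sign $\sigma_j=\sgn v(z_j)$. The matrix $Z_j$ then has exactly one unbounded entry, in diagonal position $\nu_j$, where $\nu_j=1$ if $\sigma_j=-1$ and $\nu_j=2$ if $\sigma_j=1$.

A \textbf{gap} is the possibly empty sequence of joints between an attached joint $i$ and the next attached joint $k$. Its \textbf{value} is the residue of the $(\nu_i,\nu_k)$-entry of $M_iZ_{i+1}\cdots Z_{k-1}M_{k-1}$. The gap is \textbf{singular} if its value is not a unit, and \textbf{null} if its value is zero.
\end{Def}

\begin{Lem}\label{lem:gap}
Every bond has at least two singular gaps. If it has at most three, then all of them are null.
\end{Lem}
\begin{proof}
Conjugating some of the $Z_j$ by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we can write \eqref{eq:loop} as
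\[
T_1A_1\cdots T_sA_s=\pm1,\qquad T_i=\diag(t_i^{-1},t_i),\quad t_i\in F,\quad v(t_i)>0.
\]
Here the $A_i$ are bounded of determinant $1$, and up to units the values of the gaps are the residues of the $(A_i)_{11}$. Note that $s=1$ is impossible, as $T_1$ is unbounded.

Non-singular gaps can be removed. If $(A_1)_{11}$ has a unit residue, factor $A_1=GDU$ into bounded matrices, with $G$ lower unipotent, $D$ diagonal and $U$ upper unipotent. Then
\[
T_1A_1T_2=(T_1GT_1^{-1})\cdot T_1T_2\cdot D\,(T_2^{-1}UT_2),
\]
and both bracketed matrices have residue $1$. Absorbing the outer factors into $A_s$ and $A_2$ lowers $s$ by one and changes the other values only by units.

So we may assume that all gaps are singular, and we still have $s\geq2$. If $s=2$, then $(A_1)_{11}=\pm t_1t_2(A_2^{-1})_{11}$ has residue zero. If $s=3$, then
\[
(A_1)_{11}=\pm\frac{t_1t_2}{t_3}\Bigl[(A_3^{-1})_{12}(A_2^{-1})_{21}+t_3^2\,(A_3^{-1})_{11}(A_2^{-1})_{11}\Bigr].
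\]
Since $A_2$ and $A_3$ have determinant $1$ and their gaps are singular, their off-diagonal entries have unit residues. Hence so does the bracket. The factor $t_1t_2/t_3$ does not involve $\eps$, so the residue of $(A_1)_{11}$ is either a unit or zero. It is not a unit. The same applies to the other gaps.
\end{proof}

\begin{Lem}\label{lem:chain}
Consider a gap whose value involves no parallel link.
\begin{enumerate}
\item If the residues of its variables are algebraically independent, in particular if it is empty, then it is not singular.
\item Suppose it is null, it contains joint $k$, and the residues of its variables other than $z_k$ are algebraically independent. Then there is a Bennett triple at $k$. If $k$ is the only joint of the gap, then $\sigma_{k-1}b_{k-1}+\sigma_{k+1}b_k=0$. Otherwise $b_{k-1}=b_k=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Expand the matrix product. Each choice of a diagonal entry in every $Z_j$ contributes its own monomial $\prod z_j^{\pm1}$, with a unit of $\D$ as coefficient. This proves (1).

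For (2), write the value as $A\zeta+B\zeta^{-1}$, where $\zeta$ is the residue of $z_k$, and $A=A_0+\eps A_1$, $B=B_0+\eps B_1$ are Laurent polynomials in the other residues. From $A=-\zeta^{-2}B$ we get the polynomial identity $A_0B_1=A_1B_0$. Every monomial of $A$ and $B$ is the leading one for some monomial order, so its coefficients in $A$ and in $B$ have the same $\lambda$. By \eqref{eq:lambda} this says
\[
\ii o_k+\sigma b_{k-1}+\sigma'b_k=0 .
\]
Here $\sigma=\sigma_{k-1}$ if joint $k-1$ is attached. If it is not, both signs $\sigma$ occur, according to the exponent of $z_{k-1}$. The same holds for $\sigma'$ and joint $k+1$. Thus $o_k$ has real part zero, so $o_k=0$, and the rest follows.
\end{proof}

We always obtain bonds from Lemma~\ref{lem:val}, using a basis that consists of variables. A joint whose variable is in the basis and has weight zero is \textbf{generic}. A joint that is neither attached nor generic is \textbf{special}. The two lemmas give:
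\begin{equation}\label{eq:star}
\textit{if no link is parallel, every bond has special joints in two different gaps.}\tag{$\star$}
\end{equation}

\begin{Prop}\label{prop:main}
Let $L$ be an $nR$-linkage with no parallel link and no three consecutive axes through a point. Suppose that $r\leq5$ and $m:=n-r\geq2$. Then either $r=5$ and $L$ has a Bennett triple, or $(n,r)=(6,4)$, all offsets vanish, and the Bennett ratios are equal for a suitable orientation of the axes.
\end{Prop}
\begin{proof}
We have $r\geq3$ by \eqref{eq:det}. If $r=5$, we assume that there is no Bennett triple and look for a contradiction.

\textbf{Step 1: any $r-1$ consecutive variables are algebraic over the others.} For $r\leq4$ this follows from \eqref{eq:det} and Lemma~\ref{lem:twist}(2). Let $r=5$, and suppose that $z_1,\dots,z_4$ are not all algebraic over $F'=\C(z_5,\dots,z_n)$. The twists $R_1,R_4$ are independent, since $u_4\cdot u_3$ is constant and $u_1\cdot u_3$ is not. So one of $z_2,z_3$, say $z_2$, is transcendental over $F'$. Take a bond that is trivial on $F'$ and has joint $2$ attached. Apart from the gap containing $5,\dots,n$, its only possible non-empty gap is $\{3\}$. By Lemma~\ref{lem:gap} this gap occurs and is null, which gives a Bennett triple.

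\textbf{Step 2: $z_j$ and $z_{j+r}$ are algebraically independent for some $j$.} Otherwise any two variables whose indices are congruent modulo $\gcd(n,r)=\gcd(m,r)$ are dependent. As $\dim Y=m$, it follows that $m$ divides $r$ and that $z_1,\dots,z_m$ is a transcendence basis. Attach joint $m$ and keep $1,\dots,m-1$ generic. The $m-1$ joints between two successive multiples of $m$ are then unattached and have independent residues. So every singular gap contains a multiple of $m$. Two singular gaps and two attached joints require four multiples of $m$, but there are only $n/m=1+r/m\leq3$.

If $(n,r)=(6,4)$, then $j$ can be found with either parity. For if, say, $z_1,z_3,z_5$ are pairwise dependent, we keep joint $1$ generic, attach an even joint, and reach the same contradiction.

\textbf{Step 3: changing a sign.} Renumber so that $z_0$ and $z_r$ are independent. Call the joints $1,\dots,r-1$ inner and the $m-1$ joints $r+1,\dots,n-1$ outer. By Step 1 there is a transcendence basis consisting of $z_0$, $z_r$ and all outer variables but one. Attach joints $0$ and $r$ with arbitrary signs $\sigma_0,\sigma_r$, and keep the rest of the basis generic.

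Singular gaps are non-empty and $r-1\leq4$, so at most two of them are inner. At most one outer joint is special, so at most one singular gap is outer, and such a gap consists of all the outer joints. By Lemma~\ref{lem:gap}, at least two gaps are null. Hence one of the following holds.
\begin{enumerate}
\item[(a)] \emph{The outer joints form a null gap.} No three consecutive axes pass through a point, so Lemma~\ref{lem:chain}(2) gives $m=2$, a Bennett triple at $n-1$, and
\[
\sigma_0\sigma_r=-\sgn(b_{n-2}b_{n-1}).
\]
\item[(b)] \emph{There are two inner null gaps.} Then $r\geq4$, and one of these gaps is a single joint and gives a Bennett triple. So $r=4$ and the gaps are $\{1\}$ and $\{3\}$. There are Bennett triples at $1$ and $3$, and $\sigma_0b_0+\sigma_2b_1=\sigma_2b_2+\sigma_4b_3=0$ gives
\[
\sigma_0\sigma_r=\sgn(b_0b_1b_2b_3).
\]
\end{enumerate}
Each alternative determines $\sigma_0\sigma_r$, but we are free to choose this product. So (a) holds for one choice and (b) for the other. Therefore $(n,r)=(6,4)$, there are Bennett triples at $1,3,5$, and $b_0b_1\cdots b_5>0$. Using the other parity in Step 2, we get Bennett triples at $0,2,4$ as well. Thus all offsets vanish and all $|b_j|$ are equal. Since the product of the $b_j$ is positive, reversing suitable axes makes them equal.
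\end{proof}

\section{\texorpdfstring{$n$}{n}-linkages with mobility at least \texorpdfstring{$n-4$}{n-4}}

Throughout this section $r\leq4$. We call $L$ \textbf{spatial} if the directions $u_j$ span $\C^3$ at a general point of $Y$. In that case the translations in $W$ span at most a line, by Lemma~\ref{lem:twist}(1).

A \textbf{source} is a $P$-joint, or a link joining two rotational joints with parallel axes. Each source gives a translation in $W$ whose direction is a real unit vector fixed in a link. For a $P$-joint this is $p_j$. For a link it is the direction of $R_j-R_{j+1}$, with the axes oriented alike, and it is orthogonal to $u_j$.

\begin{Lem}\label{lem:source}
If the translations in $W$ span at most a line, then $L$ has at most one source, and the two neighbours of a $P$-joint do not have parallel axes.
\end{Lem}
\begin{proof}
Suppose there are several sources. They have a common direction $e$. Consider the arc of $t$ rotational joints from one source to the next; the vector $e$ is fixed in the links at both of its ends. If $t=0$, then $L$ is degenerate. If $t=1$, then $e$ is parallel to the axis, so both sources are $P$-joints and $L$ is degenerate. If $t=2$, the unit vector $e$ has constant scalar products with two non-parallel axes. It is then fixed in the middle link too, hence parallel to both axes, which is absurd.

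So the directions in every arc span $\C^3$, by \eqref{eq:det}. The sum $\sum u_j\,d\theta_j$ over one arc is parallel to $e$, which imposes two linear conditions on the tangent space of $Y$. The sum over all joints is zero. This imposes three more, because it involves a second arc. Hence $r\geq5$, a contradiction.

Finally, suppose the neighbours of a $P$-joint $(s,p)$ have the same direction $u$. The difference of their twists is a translation $u\times(a+sp)$, with $a$ fixed. It is parallel to $p$ for all $s$. This forces $u\times p=0$ and then $u\times a=0$, so $L$ is degenerate.
\end{proof}

\subsection{\texorpdfstring{$nR$}{nR}-linkages}

\begin{Lem}\label{lem:conc}
If three consecutive axes of an $nR$-linkage pass through a point $O$, then all axes do.
\end{Lem}
\begin{proof}
Suppose axes $1,\dots,k-1$ pass through $O$, where $k\geq4$, and axis $k$ does not. Then $W$ is spanned by $R_k$ and the rotations about $O$. So the velocity of $O$ under $R_{k+1}$ is a multiple of its velocity under $R_k$. Seen from link $k$, the point $O$ runs through an orbit of the rotations about axis $k$. This orbit is a circle or an isotropic line, so it does not lie on axis $k+1$, and the multiple is not zero. The orbit is therefore tangent to $R_{k+1}$, and its squared distance from each point of axis $k+1$ is constant. But its squared distance from a real point outside axis $k$ is not constant.
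\end{proof}

\begin{Thm}\label{thm:R}
Let $L$ be a spatial $nR$-linkage with $n\geq6$, or with $n=5$ and $r=3$. Then either all axes pass through a point, or $(n,r)=(6,4)$ and $L$ is as in Theorem~\ref{thm:I}(1). In both cases all offsets vanish.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:conc} and Proposition~\ref{prop:main}, it suffices to show that no link is parallel. Suppose link $1$ is. By Lemma~\ref{lem:source} no other link is, so $R_1,\dots,R_4$ are independent. Hence $r=4$, $n\geq6$, and $z_5,\dots,z_n$ is a transcendence basis. Attach joint $n$ and keep $5,\dots,n-1$ generic.

In the spherical projection, joints $1$ and $2$ merge into one joint, and no parallel link remains. By \eqref{eq:star} the merged joint and joint $4$ are special, and joint $3$ is attached. By Lemma~\ref{lem:gap} the gap $\{4,\dots,n-1\}$ is singular. In $L$ itself there are at most two singular gaps between joints $n$ and $3$: if there are three gaps, the first is empty and not singular. So $\{4,\dots,n-1\}$ is null. By Lemma~\ref{lem:chain}(2), axes $3,4,5$ pass through a point. By Lemma~\ref{lem:conc} so do the distinct parallel axes $1$ and $2$, which is absurd.
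\end{proof}

\subsection{Spatial \texorpdfstring{$n$}{n}-linkages}

\begin{Lem}\label{lem:P}
A spatial linkage without $H$-joints has no $P$-joint.
\end{Lem}
\begin{proof}
Suppose it has one, with variable $s$ and direction $p$. By Lemma~\ref{lem:source} there is no other, and the spherical projection has no parallel link. Extend $s$ to a transcendence basis. Give $s$ weight $-1$ and the other members weight zero. At most four $R$-joints are not generic, so by \eqref{eq:star} at most two are attached.

Choose two $R$-joints such that no other joint is attached, and fix a point on each of their axes. The vector $x$ between these points can be computed along either arc of the loop, in the frame of a link of that arc. The arc without the $P$-joint shows that $x\cdot x$ is bounded. The other arc gives $x=a+sp$ with $a$ and $p$ bounded, so $x\cdot x=s^2+2s\,a\cdot p+a\cdot a$ is unbounded.
\end{proof}

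\begin{Thm}\label{thm:H}
A spatial linkage with $n\geq6$, or with $n=5$ and $r=3$, is an $nR$-linkage.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:P} we only have to exclude $H$-joints. Suppose there is one. The $\varphi_a$ enter the closure equation only through the translation $\sum\varphi_af_a$, and the $f_a$ depend only on the $z_j$.

\textbf{Case I: all $f_a$ vanish on $Y$.} The projection of $Y$ to the variables $z_j,s_j$ has codimension at most $r$, and it satisfies the closure equation for arbitrary constant values of the $\varphi_a$. Fixing these values turns each $H$-joint into an $R$-joint. For general values its offset has non-zero real part. This contradicts Lemma~\ref{lem:P} or Theorem~\ref{thm:R}.

\textbf{Case II: some $f_a\neq0$.} Then $r=4$ and $n\geq6$. First, the spherical projection has no parallel link. Otherwise, by Lemma~\ref{lem:source}, we may assume that link $1$ of $L$ is the only source. Move $z_1,\dots,z_4,\varphi_a$ from a general point. As $u_2,u_3,u_4$ are independent, all directions stay fixed. So the circular translation produced by joints $1$ and $2$ cancels the straight translation $\varphi_af_a$, which is impossible.

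Next, the angles $\theta_j$ are $\Q$-linearly independent modulo constants. To see this, number the rotational joints consecutively; there are at least five of them. Suppose that $\prod z_j^{c_j}$ is constant, with integers $c_j$ and, say, $c_2\neq0$. The twists $R_1,R_2,R_3,f_a$ are independent, so the variables other than $z_1,z_2,z_3,\varphi_a$ form a transcendence basis. Give $z_0,z_4$ weights $(w_0,w_4)\neq(0,0)$ with $c_0w_0+c_4w_4=0$, and the rest of the basis weight zero. By \eqref{eq:star}, joints $1$ and $3$ are special and joint $2$ is attached. Then $v(\prod z_j^{c_j})=c_2v(z_2)\neq0$, a contradiction.

So every $H$-joint has its own variable $\varphi_a$. Thus $Y$ solves the closure equation of the linkage in which every $H$-joint is replaced by an $R$-joint followed by a $P$-joint along the same axis. This linkage is non-degenerate, because $L$ is and no two consecutive axes are parallel. This contradicts Lemma~\ref{lem:P}.
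\end{proof}

\subsection{\texorpdfstring{$n$}{n}-linkages whose directions span a plane}

\begin{Thm}\label{thm:flat}
Suppose the $u_j$ span a plane. Then $r=4$, there are exactly four rotational joints, they form two pairs of neighbours with parallel axes, and all $P$-joints are parallel. In particular $n\leq6$.
\end{Thm}
\begin{proof}
Divide the spherical projection into $\beta\geq2$ maximal \emph{blocks} of consecutive joints with a common direction. Applied to a block and its two neighbours, \eqref{eq:det} shows that the sum of the angles in the block is a real constant. So each block has at least two joints. Moreover, in the frame of a link between two blocks, the $u_j$, the $f_a$ and the directions of the $P$-joints between blocks are real and constant.

An \emph{arm} is the part of $L$ between two consecutive joints of a block. If the block has direction $u$, the arm leads from one axis to the next by a vector $\rho_u(\psi)(a+\sum s_jp_j)$. Here $\rho_u(\psi)$ is the rotation about $u$ by an angle $\psi$, the vectors $a,p_j$ are constant, and the sum is over the $P$-joints in the arm. The component of this vector orthogonal to $u$ is the \emph{radius} of the arm. What remains of the closure equation is
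\begin{equation}\label{eq:arms}
\sum_{\text{arms}}\rho_u(\psi)\Bigl(a+\sum s_jp_j\Bigr)+\sum_{\text{between blocks}}s_jp_j+\sum_a\varphi_af_a=\text{const}.
\end{equation}
In the variables $e^{\ii\psi/2},s_j,\varphi_a$, the variety $Y$ has codimension $r-\beta\leq2$. So any three of them can be moved; we always start from a general point of $Y$. Fix an arm $A$, with direction $u$ and angle $\psi$. Let $A'$ be the first arm of the next block, with direction $u'$ and angle $\psi'$. Note that $\psi'$ is not constant on $Y$.

\textbf{Step 1: no radius vanishes identically.} Suppose that of $A$ does. By non-degeneracy, $A$ contains two $P$-joints with independent directions. Move their variables together with a variable $y$ of $A'$. Then $y$ varies, and by \eqref{eq:arms} it displaces the vector of $A'$ parallel to $u$. If $A'$ has no $P$-joint, take $y=\psi'$, which traces a circle instead. If it has one, take its variable. Its direction $\rho_{u'}(\psi')p'$ is then parallel to $u$ for varying $\psi'$, which forces $u\parallel u'$. Both are contradictions.

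\textbf{Step 2: no arm contains a $P$-joint.} Suppose $A$ contains one, with variable $s$. Move $\psi,s,\psi'$, and let $x$ be the vector of $A$. Then $x\cdot u$ has degree at most one in $s$, and $x\cdot x$ has degree two. If $\psi'$ stayed fixed, so would $x$, hence $s$, and hence $\psi$ by Step 1. So $\psi'$ varies. By \eqref{eq:arms}, both $x\cdot u$ and $x\cdot x$ are linear combinations of $1,e^{\ii\psi'},e^{-\ii\psi'}$. The first is not constant, by Step 1 and because $u,u'$ are real and not parallel. So $x\cdot x$ is a polynomial of degree two in $x\cdot u$, and it involves $e^{2\ii\psi'}$ or $e^{-2\ii\psi'}$. This is a contradiction.

\textbf{Step 3: conclusion.} Every arm now traces a circle. Circles in non-parallel planes cannot cancel, so $\psi$ and $\psi'$ cannot be moved by themselves. Hence $r-\beta=2$, that is, $r=4$ and $\beta=2$.

Suppose the block of $A$ has two consecutive arms, and move their angles and $\psi'$. The scalar product of \eqref{eq:arms} with $u$ shows that $\psi'$ stays fixed. Differentiating \eqref{eq:arms} then shows that the two radii are parallel, so the joint between them is frozen. Hence each block has just two joints.

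If two $P$-joints were not parallel, moving them together with $\psi$ would show that their directions span $u^\perp$. Likewise they would span $u'^\perp$, which is impossible. Finally, by non-degeneracy there is at most one $P$-joint in each of the two places between the blocks.
\end{proof}

\subsection{Proof of Main Theorems I and II}\label{sec:end}

By Lemma~\ref{lem:model}, the mobility is at most $n-r$. We claim that $r\geq3$. This is clear for spatial linkages, and Theorem~\ref{thm:flat} gives it when the directions span a plane. If all axes are parallel, then the sum of the angles is constant. So there are at least two rotational joints, and hence at least two sources. By Lemma~\ref{lem:source}, $W$ contains two independent translations as well as a rotation. This proves the claim and the bound $n-3$.

Joints with parallel axes, together with all $P$-joints, move in a Sch\"onflies group, which has dimension $4$. Their closure equation therefore amounts to four equations, and the mobility is at least $n-4$. In the same way, an $nR$-linkage whose axes pass through a point has mobility at least $n-3$.

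Now suppose that the axes are not all parallel.

If $n\geq5$ and the mobility is $n-3$, then $r=3$. So $L$ is spatial by Theorem~\ref{thm:flat}, and all axes pass through a point by Theorems~\ref{thm:H} and~\ref{thm:R}.

If $n\geq6$ and the mobility is $n-4$, then $r\leq4$. When the directions span a plane, Theorem~\ref{thm:flat} gives $n=6$ and case (2) of Theorem~\ref{thm:I}. When $L$ is spatial, it is an $nR$-linkage by Theorem~\ref{thm:H}. Its axes do not pass through a point, since its mobility is less than $n-3$. So Theorem~\ref{thm:R} gives $n=6$ and case (1) of Theorem~\ref{thm:I}. This proves both theorems. \qed

\subsection{Complements}

The detailed statements in \cite{DLS} contain two more facts, which the main theorems do not need. First, a linkage of mobility $n-4$ with parallel axes and no $H$-joint has at least two $P$-joints. Indeed, a single $P$-joint is either frozen or orthogonal to the axes, and a planar linkage has mobility $n-3$. The second fact concerns the twist angles. To prove it we borrow the spectral parameter from the theory of discrete surfaces of constant negative curvature \cite{BP}.

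\begin{Prop}
In case (1) of Theorem~\ref{thm:I}, put $c_j=\cos\alpha_j$. After a cyclic shift of the indices, $c_1=c_4$ and $\{c_2,c_3\}=\{c_5,c_6\}$.
\end{Prop}
\begin{proof}
Let $b\neq0$ be the common Bennett ratio and $\tau_j=\tan(\alpha_j/2)$. Up to a constant factor, $M_j$ is the value of $M_j(\mu)=\left(\begin{smallmatrix}1&\ii\tau_j\mu\\ \ii\tau_j\mu&1\end{smallmatrix}\right)$ at $\mu=1+\eps b$. Suppose that $B=(1-u_1\cdot u_4)/2$ is not constant. The entries of $N=M_1(\mu)Z_2M_2(\mu)Z_3M_3(\mu)$ have the form
\[
n_{kl}\,\mu^{|k-l|}\bigl(1+x_{kl}(\mu^2-1)\bigr),\qquad n_{kl}\in F^*,\ x_{kl}\in F,
\]
and $B=-n_{12}n_{21}/\det N(1)$. Put $Q_1=(\xi-x_{12})(\xi-x_{21})$ and $Q=(1-B)(\xi-x_{11})(\xi-x_{22})+BQ_1$. With $\mu^2-1=-1/\xi$, the identity $\det N=\prod_{j=1}^3(1+\tau_j^2\mu^2)$ becomes
\[
\xi Q-BQ_1=\prod_{j=1}^3\Bigl(\xi-\frac{1-c_j}2\Bigr).
\]
Do the same for the adjugate of $M_4(\mu)Z_5M_5(\mu)Z_6M_6(\mu)$. Applying $\lambda$ to the entries in \eqref{eq:loop} shows that its coefficients are $x_{kl}+\delta$, with one constant $\delta$, and it has the same $B$. Hence
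\[
(\xi+\delta)Q-BQ_1=\prod_{j=4}^6\Bigl(\xi+\delta-\frac{1-c_j}2\Bigr).
\]
If $\delta\neq0$, then $Q$, and hence $BQ_1$, would have constant coefficients, so $B$ would be constant. Thus $\delta=0$ and $\{c_1,c_2,c_3\}=\{c_4,c_5,c_6\}$ as multisets.

At most one of the three products $u_j\cdot u_{j+3}$ is constant. Otherwise three consecutive variables would be pairwise dependent, and Lemma~\ref{lem:twist}(2) would give $\dim Y\leq1$. So after a shift we also have $\{c_2,c_3,c_4\}=\{c_5,c_6,c_1\}$. The two equalities together give the claim.
\end{proof}

\section{\texorpdfstring{$nR$}{nR}-linkages with mobility \texorpdfstring{$n-5$}{n-5}}\label{sec:five}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
Here $r=5$ and $n-r\geq2$. Suppose no link is parallel. If three consecutive axes pass through a point, they form a Bennett triple. Otherwise Proposition~\ref{prop:main} provides one.
\end{proof}

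\end{document}
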